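# A short proof of improved generic regularity for area-minimizing hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh, Mantoulidis and Schulze proved that a small perturbation of the boundary lowers the dimension bound for every singular stratum of an area-minimizing hypersurface by $2+\varepsilon_n$. We give a short proof, with the same constant, from classical geometric measure theory. The main simplification is a stopping-radius argument that gives the sharp separation of nearby minimizers from a single blow-up.

## 1. Introduction

Throughout, $n\ge 7$ and
$$\kappa=\frac{n-2}{2}-\sqrt{\frac{(n-2)^2}{4}-(n-1)}\in(1,2],\qquad \varepsilon_n=\kappa-1 .$$
Thus $\kappa$ is the smaller root of $\kappa(n-2-\kappa)=n-1$.

A *minimizer for* $\Gamma$ is an integral $n$-current of least mass with boundary $[\![\Gamma]\!]$. The *spine* of a cone is the space of translations preserving it. The stratum $\mathcal S^\ell$ consists of the singular points at which every tangent cone has spine of dimension at most $\ell$. Classically, the stratification ends with $\mathcal S^{n-7}=\operatorname{sing}$.

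**Theorem** ([CMS2, Theorem 1.2]). *Let $\Gamma\subset\mathbb R^{n+1}$ be a smooth, closed, oriented $(n-1)$-dimensional submanifold. There are arbitrarily $C^\infty$-small normal graphs $\Gamma'$ over $\Gamma$ such that every minimizer for $\Gamma'$ is $[\![M']\!]$ for a smooth, precompact, oriented hypersurface $M'$ with $\partial M'=\Gamma'$ and*
$$\mathcal S^0(M')=\mathcal S^1(M')=\mathcal S^2(M')=\emptyset,\qquad \dim_H\mathcal S^\ell(M')\le \ell-2-\varepsilon_n\quad(\ell\ge3).$$
*In particular, $\operatorname{sing}M'=\emptyset$ if $n+1\le10$, and $\dim_H\operatorname{sing}M'\le n-9-\varepsilon_n$ otherwise.*

### Previous work

Generic smoothness is due to Hardt and Simon [HS2] in $\mathbb R^8$, and to Chodosh, Mantoulidis and Schulze [CMS1] in $\mathbb R^9$ and $\mathbb R^{10}$. Li [Li] obtained Minkowski dimension bounds, using the separation estimate and the construction of [CMS2] as inputs. The strongest result I know is that of Chodosh, Mantoulidis, Schulze and Wang [CMSW]: generic smoothness in $\mathbb R^{11}$, and singular dimension below $n-10$ in higher dimensions. It adds a second-order analysis near cylindrical cones to the earlier method, and I do not reprove it. The simplest earlier proof of the Theorem that I know is the one in [CMS2].

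### What is new

The new contribution is the proof. I keep the plan of [CMS1, CMS2]: build a family of disjoint minimizers, and play their separation at singular points against the clustering of those points near spines. The following changes remove most of the work.

1. **One blow-up replaces the iteration over scales.** Section 4 of [CMS2] uses regularity scales, a Jacobi field estimate uniform over all cones, separate lemmas for conical and non-conical scales, and an iteration. We observe that the constant may depend arbitrarily on the singular point. Lemma 2 proves this pointwise estimate with none of those tools.

2. **Jacobi field decay is needed only on one fixed cone.** There it follows from Simons' identity and a Riccati inequality (Lemma 1). The decay theory of Simon [S3] and Wang [W], which [CMS2] imports through [CMS1], is not used.

3. **One covering count gives the dimension bound** (Proposition 4). It replaces the effective strata, the Hausdorff content argument, and the appeal to [FRS, Proposition 7.7].

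4. **One explicit perturbation removes higher multiplicity** (Lemma 6). It replaces the induction on multiplicities and components in [CMS2, §6.3]. The idea that a boundary can be too irregular to lie inside a minimal hypersurface is due to Caldini, Marchese, Merlo and Steinbrüchel [CMMS], who use a Banach–Mazur game in Hölder classes. We give a direct $C^\infty$ construction.

No result of the papers named above is assumed.

## 2. Classical background

A *minimizing set* in an open set $U\subset\mathbb R^{n+1}$ is a set $E$ minimizing perimeter under compactly supported changes. We write $\partial E$ for the support of its perimeter measure in $U$. Two sets are *nested* if one contains the other. Besides linear elliptic theory and basic properties of currents and $BV$ functions, we use the following facts.

**(F1) Interior theory** [S1, Ch. 7], [G]. A sequence of minimizing sets subconverges in $L^1_{\rm loc}$ to a minimizing set. The boundaries converge as measures, locally in Hausdorff distance, and smoothly as single graphs over compact subsets of the regular part of the limit. Density ratios are bounded and monotone, and are constant only for cones. Density is jointly upper semicontinuous in the set and the point. The regular part is a real-analytic stable minimal hypersurface, and $\dim_H\operatorname{sing}\le n-7$. No tangent cone at a singular point lies in a half-space. In particular, a point of $\partial E$ touched by an open ball disjoint from $\partial E$ is regular.

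**(F2) Connectedness and the strict maximum principle** [BG], [S2]. If $E$ is minimizing in $\mathbb R^{n+1}$, then $\operatorname{reg}\partial E$ is connected. Nested minimizing sets coincide near any common boundary point. Hence nested minimizing sets in $\mathbb R^{n+1}$ with a common boundary point are equal.

**(F3) Decomposition** [S1, §§27, 37]. In a ball disjoint from $\Gamma$, a minimizer $T$ for $\Gamma$ equals $\partial[\![b]\!]$ for an integer-valued $BV$ function $b$. The sets $\{b\ge k\}$ are minimizing there, and $\operatorname{spt}T$ is the locally finite union of their boundaries. By (F2), near each point off $\Gamma$ the current $T$ is a multiple of just one of these boundaries.

**(F4) Boundary regularity** [HS1, §11]. Near each component of $\Gamma$, either $T$ is a smooth multiplicity-one hypersurface bounded by that component, or $\operatorname{spt}T$ is a real-analytic hypersurface containing the component in its interior. We call $T$ *simple* if the first alternative holds for every component.

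**(F5) Varying the boundary** [A], [S1, §34]. If $\Gamma_j\to\Gamma$ smoothly, minimizers $T_j$ for $\Gamma_j$ subconverge to a minimizer $T$ for $\Gamma$. If $T$ is simple, then along this subsequence $T_j$ is eventually simple and converges to $T$ in $C^1$, up to the boundary, in a fixed neighbourhood of $\Gamma$.

## 3. The local argument

A *Jacobi field* is a solution of $\Delta u+|A|^2u=0$. The decay rate in the first lemma is known [S3, W]. The test function $|A|$ is Simons' [Sms], and was used on singular links by Zhu [Z]. The substitution $\log u$ is classical in stability theory [FS].

**Lemma 1 (decay).** *Let $C\subset\mathbb R^{n+1}$ be a nonflat cone bounding a minimizing set, and let $u>0$ be a Jacobi field on $\operatorname{reg}C$. For every compact $K\subset\operatorname{reg}C$ and every $\lambda\in(0,\kappa)$,*
$$\max_{RK}u=o(R^{-\lambda})\qquad\text{as }R\to\infty .$$

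*Proof.* Let $\Sigma=\operatorname{reg}C\cap S^n$, and let $a=|A|\not\equiv0$ on $\Sigma$. We first find a compactly supported Lipschitz function $\varphi$ on $\Sigma$ with
$$\int_\Sigma\varphi^2=1,\qquad \int_\Sigma\big(|\nabla\varphi|^2-a^2\varphi^2\big)\le-\lambda(n-2-\lambda). \tag{1}$$
Simons' identity on $\Sigma$ reads $\frac12\Delta a^2=|\nabla A|^2+(n-1)a^2-a^4$. Multiply by $\chi^2$, where $\chi\in\operatorname{Lip}_c(\Sigma)$, integrate by parts, and use $|\nabla a|\le|\nabla A|$. This gives
$$\int_\Sigma\big(|\nabla(a\chi)|^2-a^2(a\chi)^2\big)\le-(n-1)\int_\Sigma(a\chi)^2+\int_\Sigma a^2|\nabla\chi|^2. \tag{2}$$

Since $\mathcal H^{n-2}(\operatorname{sing}C)=0$, the stability inequality holds for all compactly supported Lipschitz functions on $C$. Hence $\int_{C\cap B_r(p)}|A|^2\le c_nr^{n-2}$. By homogeneity, $\int_{\Sigma\cap B_r(p)}a^2\le c_n'r^{n-3}$ for $p\in S^n$ and small $r$.

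Cover $\operatorname{sing}C\cap S^n$ by finitely many balls $B_{r_i}(p_i)$ centred on it, with $\sum r_i^{n-5}$ arbitrarily small. Let $\chi=\min_i\chi_i$, where $\chi_i=0$ on $B_{r_i}(p_i)$, $\chi_i=1$ outside $B_{2r_i}(p_i)$, and $|\nabla\chi_i|\le1/r_i$. (Take $\chi=1$ if $\Sigma$ is compact.) The last term in (2) is $O(\sum r_i^{n-5})$, while $\int(a\chi)^2$ stays bounded away from zero. Since $\lambda(n-2-\lambda)<n-1$, a multiple of $a\chi$ satisfies (1).

Now put $v(\tau,\omega)=\log u(e^\tau\omega)$ on $\mathbb R\times\Sigma$. The Jacobi equation becomes
$$v_{\tau\tau}+(n-2)v_\tau+v_\tau^2+\Delta_\Sigma v+|\nabla_\Sigma v|^2+a^2=0 .$$
Integrate it against $\varphi^2$, using (1) and
$$\int v_\tau^2\varphi^2\ge\Big(\int v_\tau\varphi^2\Big)^2,\qquad \int\big(\Delta_\Sigma v+|\nabla_\Sigma v|^2\big)\varphi^2\ge-\int|\nabla\varphi|^2 .$$
For $w(\tau)=\lambda+\int v_\tau\varphi^2$ we obtain
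$$w'\le-w^2-(n-2-2\lambda)\,w\qquad\text{on }\mathbb R,$$
where $n-2-2\lambda>0$. If $w(\tau_0)>0$, then $w>0$ and $(1/w)'\ge1$ on all of $(-\infty,\tau_0]$, which is impossible. So $w\le0$, and $\int v\varphi^2\le \text{const}-\lambda\tau$ for $\tau\ge0$.

It follows that $\min_{\operatorname{spt}\varphi}u(R\,\cdot)=O(R^{-\lambda})$. The functions $u(R\,\cdot)$ are positive Jacobi fields on the fixed connected manifold $\operatorname{reg}C$, so the ordinary Harnack inequality gives $\max_Ku(R\,\cdot)=O(R^{-\lambda})$. As $\lambda<\kappa$ was arbitrary, $O$ improves to $o$. ∎

The next lemma is the main step. Extracting a Jacobi field from two nearby minimizers is a standard device [S2]. What matters here is the scale at which it is done.

**Lemma 2 (separation).** *Let $E$ be minimizing in $U$, let $x\in\operatorname{sing}\partial E$, and let $\lambda\in(0,\kappa)$. There is $\Lambda=\Lambda(E,U,x,\lambda)$ such that every minimizing set $F$ in $U$ that is nested with $E$ and has $\partial F\neq\emptyset$ satisfies*
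$$\operatorname{dist}(\partial E,\partial F)\le\Lambda\operatorname{dist}(x,\partial F)^{1+\lambda}.$$

*Proof.* Take $x=0$ and write $M=\partial E$. Suppose there are sets $F_j$ for which $\delta_j=\operatorname{dist}(M,\partial F_j)$ and $r_j=\operatorname{dist}(0,\partial F_j)$ satisfy $\delta_j>j\,r_j^{1+\lambda}$. Then $0<\delta_j\le r_j\to0$. Let $\sigma_j$ be the geometric mean of $r_j$ and $\delta_j^{1/(1+\lambda)}$, and put $\epsilon_j=2\sigma_j^{1+\lambda}$. Then
$$r_j/\sigma_j\to0,\qquad \epsilon_j/\delta_j\to0 .$$

*The stopping radius.* Call a radius $\rho$ *close* (for $j$) if
$$\operatorname{dist}(\,\cdot\,,\partial F_j)\le\epsilon_j\rho^{-\lambda}\quad\text{on at least half of }M\cap B_\rho\text{, measured by area.}$$
For large $j$ the radius $\sigma_j$ is close, because the distance is at most $\sigma_j+r_j\le2\sigma_j$ throughout $B_{\sigma_j}$. Every close radius satisfies $\rho^\lambda\le\epsilon_j/\delta_j$. So there is a largest close radius $\rho_j$ among $\sigma_j,2\sigma_j,4\sigma_j,\dots$, and
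$$\rho_j\to0,\qquad r_j/\rho_j\to0 .$$

*The blow-up.* Along a subsequence, $E/\rho_j$ converges to a cone with nonflat boundary $C$. Any limit of $F_j/\rho_j$ is nested with this cone and has $0$ in its boundary. By (F2), it is the same cone.

Over an exhaustion of $\operatorname{reg}C$, the disjoint hypersurfaces $M/\rho_j$ and $\partial F_j/\rho_j$ are therefore normal graphs of functions $h_j,h_j'\to0$ in $C^\infty_{\rm loc}$. Put
$$u_j=\epsilon_j^{-1}\rho_j^{1+\lambda}\,|h_j'-h_j|>0 .$$
Subtracting the two minimal surface equations shows that $u_j$ solves a homogeneous linear elliptic equation whose coefficients converge locally smoothly to those of the Jacobi operator. Also, locally uniformly, the distance from a point of the first graph to $\partial F_j/\rho_j$ is $(1+o(1))|h_j'-h_j|$.

Fix a compact $K\subset\operatorname{reg}C\cap B_1$ carrying more than half the area of $C\cap B_1$. For fixed $R$ and large $j$, the graph of $h_j$ over $RK$ lies in $B_R$ and carries more than half the area of $(M/\rho_j)\cap B_R$. It therefore meets every subset carrying at least half of that area. Since $\rho_j$ is close and $2\rho_j,4\rho_j,\dots$ are not,
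$$\min_Ku_j\le1+o(1),\qquad \max_{RK}u_j\ge(1-o(1))R^{-\lambda}\quad\text{for each }R=2,4,8,\dots$$

By the first inequality, Harnack's inequality and Schauder estimates, $u_j$ subconverges locally smoothly to a Jacobi field $u\ge0$ on the connected manifold $\operatorname{reg}C$. By the second, $\max_{RK}u\ge R^{-\lambda}$ for $R=2,4,8,\dots$. In particular $u>0$, and this contradicts Lemma 1. ∎

The third lemma is the cone-splitting step of [CMS1, Proposition 3.3], in the pointwise form that we need. Write $\Theta_E(x)$ for the density of $\partial E$ at $x$.

**Lemma 3 (alignment).** *Let $E$ be minimizing in $U$, let $x\in\mathcal S^\ell(\partial E)$, and let $\gamma>0$. There is $\eta>0$ such that for every $r\in(0,\eta]$ some affine plane of dimension at most $\ell$ passes within $\gamma r$ of every point of the set*
$$\big\{y\in\bar B_r(x):\ y\in\partial F\text{ and }\Theta_F(y)\ge\Theta_E(x)-\eta\text{ for some minimizing }F\text{ nested with }E\big\}.$$

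*Proof.* Take $x=0$, and suppose the claim fails for $\eta=1/j$ at a radius $r_j\le 1/j$. Along a subsequence, $E/r_j$ converges to a cone $E_\infty$ whose spine $\Pi$ has dimension at most $\ell$. Choose offending pairs $(F_j,y_j)$ for the plane $\Pi$, rescale by $r_j$, and pass to the limit. We get a minimizing set $F$ in $\mathbb R^{n+1}$, nested with $E_\infty$, and a point $y\in\partial F\setminus\Pi$ with $\Theta_F(y)\ge\Theta_{E_\infty}(0)$.

Any blow-down of $F$ about $y$ is nested with $E_\infty$ and has $0$ in its boundary, so it equals $E_\infty$ by (F2). Thus the density ratios of $F$ at $y$ increase from $\Theta_F(y)$ to $\Theta_{E_\infty}(0)$, and must be constant. Hence $F$ is a cone about $y$, and $F=E_\infty+y$.

By dilation, $E_\infty+\tau y$ is nested with $E_\infty$, in the same order, for every $\tau>0$. So the Jacobi field $y\cdot\nu$ on $\operatorname{reg}\partial E_\infty$, where $\nu$ is the outward normal, does not change sign. It is homogeneous of degree $0$, so by Lemma 1 and the strong maximum principle it vanishes identically. This means $D_y\mathbf 1_{E_\infty}=0$, so $y\in\Pi$, a contradiction. ∎

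**Proposition 4.** *Let $(E_s)_{s\in I}$, with $I$ an interval, be pairwise nested minimizing sets in $U$ such that $\operatorname{dist}(\partial E_s,\partial E_{s'})\ge c|s-s'|$ for some $c>0$. If $d\ge0$ and $d>\ell-1-\kappa$, then*
$$\mathcal H^d\big(\mathcal S^\ell(\partial E_s)\big)=0\qquad\text{for almost every }s.$$

*Proof.* There is $c_n$ such that, for $\gamma\in(0,1)$, the points of a ball of radius $r$ lying within $\gamma r$ of a plane of dimension at most $\ell$ can be covered by at most $c_n\gamma^{-\ell}$ sets of diameter at most $\gamma r$. Choose $\lambda\in(0,\kappa)$ with $d+1+\lambda>\ell$, and then $\gamma$ so small that
$$\theta:=c_n\gamma^{\,d+1+\lambda-\ell}<1 .$$

Let $Z=\bigcup_s\mathcal S^\ell(\partial E_s)$. For $x\in Z$, let $t(x)$ be the unique $s$ with $x\in\partial E_s$, and let $\Theta(x)=\Theta_{E_{t(x)}}(x)$. By Lemmas 2 and 3, each $x\in Z$ has a positive integer $k=k(x)$ such that Lemma 3 holds at $x$ with $\eta=1/k$, and
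$$|t(y)-t(x)|\le k|y-x|^{1+\lambda}\qquad\text{for all }y\in Z. \tag{3}$$
Split $Z$ into countably many sets $P$ such that $k$ is constant on $P$, $\operatorname{diam}P\le1/k$, and $\operatorname{osc}_P\Theta\le1/k$. It suffices to treat one such $P$.

By Lemma 3, a subset of $P$ of diameter at most $r\le1/k$ splits into at most $c_n\gamma^{-\ell}$ subsets of diameter at most $\gamma r$. So for every $m$, the set $P$ splits into at most $(c_n\gamma^{-\ell})^m$ pieces of diameter at most $\gamma^m$. By (3), $t$ maps each piece into a closed interval of length $k\gamma^{m(1+\lambda)}$. Let $q_m(s)$ be the number of these intervals that contain $s$. Then
$$\int_{\mathbb R}\sum_m\gamma^{md}q_m(s)\,ds\le k\sum_m\theta^m<\infty ,$$
so $\gamma^{md}q_m(s)\to0$ for almost every $s$. Since $P\cap\partial E_s$ is covered by $q_m(s)$ sets of diameter at most $\gamma^m$, it is $\mathcal H^d$-null for these $s$. When $d=0$, it is empty. ∎

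## 4. Perturbing the boundary

It remains to produce a family to which Proposition 4 applies. A submanifold $C^\infty$-close to $\Gamma$ is a small normal graph over $\Gamma$, so we may perturb several times in succession.

**Lemma 5.** *Let $T$ be a minimizer for $\Gamma$.*

*(a) The closure of each component of $\operatorname{reg}T$ meets $\Gamma$. In particular, if $T$ is simple, then $T=[\![M]\!]$ for the smooth, precompact, oriented hypersurface $M=\operatorname{reg}T\cup\Gamma$ with boundary $\Gamma$.*

*(b) A minimizer $T'$ for $\Gamma$ that agrees with $T$ near $\Gamma$ equals $T$.*

*Proof.* (a) Suppose the closure of a component $\Omega$ misses $\Gamma$. Then $\partial(T\llcorner\Omega)$ is an $(n-1)$-dimensional flat chain supported in the $\mathcal H^{n-1}$-null set $\operatorname{sing}T$, so it vanishes [F, 4.1.20]. Removing $T\llcorner\Omega$ lowers the mass, a contradiction. The second assertion follows because the multiplicity is constant on each component.

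(b) For each component $\Omega$, the set $\Omega\setminus\operatorname{sing}T'$ is connected, since $\dim_H\operatorname{sing}T'\le n-7$. Its subset of points near which $T=T'$ is open, nonempty by (a), and closed by analyticity. Thus $T'=T$ on a set carrying all the mass of $T$. The two masses are equal, so $T'=T$. ∎

**Lemma 6.** *After an arbitrarily $C^\infty$-small perturbation, $\Gamma$ has a unique minimizer, and this minimizer is simple.*

*Proof. Making all minimizers simple.* Near one point of each component, write $\Gamma$ as the graph of a map from a neighbourhood of $0\in\mathbb R^{n-1}$ to $\mathbb R^2$. By polynomial approximation and a cutoff, we may assume that this map is a polynomial $P$ near $0$. Replace it by
$$P+\sum_i\beta_i\,e_i .$$
Here the $e_i$ alternate between the two basis vectors of $\mathbb R^2$. The $\beta_i$ are bump functions supported in disjoint balls in $\{x^1>0\}$ with centres $x_i\to0$ and $\beta_i(x_i)>0$. They are taken so small that the sum is smooth and small.

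Suppose a real-analytic function $G$ vanishes on the new graph near $p=(0,P(0))$. Then $G(x,P(x))=0$ for $x^1<0$, and hence for all $x$ near $0$. Also $G(x_i,P(x_i)+\beta_i(x_i)e_i)=0$ for large $i$. By Rolle's theorem and continuity, both derivatives of $G$ in the $\mathbb R^2$ directions vanish at $p$. Differentiating $G(x,P(x))=0$ now gives $\nabla G(p)=0$.

So no component of the new $\Gamma$ lies in a real-analytic hypersurface. By (F4), all its minimizers are simple.

*Making the minimizer unique* (compare [CMS1, Lemma A.3]). Take a minimizer $T=[\![M]\!]$ and remove a thin collar $Q$ of $\Gamma$ in $M$. The remainder $T_*=T-[\![Q]\!]$ has a smooth boundary $\Gamma_*$ close to $\Gamma$. If $S$ is a minimizer for $\Gamma_*$, then
$$\mathbf M(T)\le\mathbf M(S+[\![Q]\!])\le\mathbf M(S)+\mathbf M([\![Q]\!])\le\mathbf M(T_*)+\mathbf M([\![Q]\!])=\mathbf M(T).$$
So $S+[\![Q]\!]$ is a minimizer for $\Gamma$, and its support contains $Q$ because no mass cancels. Being simple, it agrees with $T$ near $\Gamma$. Lemma 5(b) gives $S=T_*$, which is simple. ∎

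From now on, $\Gamma$ is as in Lemma 6, with minimizer $T=[\![M]\!]$. Extend $M$ smoothly across $\Gamma$, and let $N$ be a thin open bicollar of $\Gamma$ in the extension. Use normal coordinates $(x,z)\mapsto x+z\nu(x)$ on a small neighbourhood $W=N\times(-\sigma,\sigma)$ of $\Gamma$. Choose $\nu$ so that $M$ is oriented as the boundary of $\{z<0\}$. Put
$$\Gamma_s=\Gamma\times\{s\},\qquad Y=\Gamma\times[-\sigma/2,\sigma/2].$$

For each small $s$, choose a minimizer $T_s$ for $\Gamma_s$. **If some minimizer for $\Gamma_s$ violates the conclusion of the Theorem, choose such a one.**

By uniqueness and (F5), $T_s\to T$ as $s\to0$. Moreover, for small $s$ the minimizer $T_s$ is simple, and in $W$ it is the graph of a function $h_s$ on $M\cap N$ with $h_s=s$ on $\Gamma$ and $h_s\to0$ in $C^1$. Hence there is $c>0$ such that, for all small $s,s'$,
$$\operatorname{spt}T_s\cap Y=\Gamma_s,\qquad \operatorname{dist}(\Gamma_s,\operatorname{spt}T_{s'})\ge c|s-s'|. \tag{4}$$
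The last lemma uses the classical cut-and-paste and nearest-point arguments.

**Lemma 7.** *The following hold for $s,s'$ in a small interval about $0$.*

*(a) In every ball $B$ disjoint from $Y$, the minimizing sets $E_s^k$ $(k\in\mathbb Z)$ that decompose the currents $T_s$ as in (F3) are pairwise nested, as both $s$ and $k$ vary.*

*(b) $\operatorname{dist}(\operatorname{spt}T_s,\operatorname{spt}T_{s'})\ge c|s-s'|$.*

*Proof.* (a) Let $Q_s$ be the strip in $Y$ with $\partial Q_s=[\![\Gamma_s]\!]-[\![\Gamma]\!]$. The cycle $T_s-T-Q_s$ equals $\partial[\![f_s]\!]$ for a compactly supported, integer-valued $BV$ function $f_s$. By $BV$ compactness, $f_s\to0$ in $L^1$.

Consider the function on $W$ equal to $\mathbf 1_{\{z<h_s\}}-\mathbf 1_{\{z<0\}}$ over $M\cap N$ and to $0$ elsewhere. It has the same distributional gradient as $f_s$ in $W$, so the two differ by a locally constant integer. Both tend to $0$ in $L^1(W)$, so they are equal for small $s$.

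Fix $s<s'$ and put $f=f_{s'}-f_s$. Since $h_s<h_{s'}$ near $\Gamma$, we have $0\le f\le1$ near $Y$. We claim that this holds everywhere.

In a ball $B$ disjoint from $Y$, write $T=\partial[\![b_0]\!]$. Then $T_s=\partial[\![b_s]\!]$ in $B$, where $b_s=b_0+f_s$. The function $g=\max(-f,0)$ has compact support and vanishes near $Y$, and in each such ball
$$T_s-\partial[\![g]\!]=\partial[\![\min(b_s,b_{s'})]\!],\qquad T_{s'}+\partial[\![g]\!]=\partial[\![\max(b_s,b_{s'})]\!].$$
The inequality of measures $|D\min(b,b')|+|D\max(b,b')|\le|Db|+|Db'|$ gives
$$\mathbf M(T_s-\partial[\![g]\!])+\mathbf M(T_{s'}+\partial[\![g]\!])\le\mathbf M(T_s)+\mathbf M(T_{s'}).$$
Both competitors are therefore minimizers. By Lemma 5(b), $\partial[\![g]\!]=0$, so $g=0$.

The same argument applies to $g=\max(f-1,0)$. The competitors are now $T_s+\partial[\![g]\!]$ and $T_{s'}-\partial[\![g]\!]$, which correspond to the maximum and minimum of $b_s$ and $b_{s'}-1$. This proves the claim.

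Thus $b_s\le b_{s'}\le b_s+1$. The sets $E_s^k=\{b_s\ge k\}$ satisfy $E_s^k\subset E_{s'}^k\subset E_s^{k-1}$ for all $k$ and all $s<s'$, which proves (a).

(b) Suppose the distance is $\delta<c|s-s'|$. Choose a vector $v$ of length $\delta$ for which the closed set
$$X=\{p\in\operatorname{spt}T_s:\ p+v\in\operatorname{spt}T_{s'}\}$$
is nonempty. By (4), every $p\in X$ has $p\notin\Gamma_s$ and $p+v\notin\Gamma_{s'}$. We show that $X$ is open in $\operatorname{spt}T_s$.

If $\delta=0$, then $p\notin Y$ by (4). The two supports coincide near $p$ by (a) and (F2).

If $\delta>0$, the open ball with diameter $[p,p+v]$ misses both supports, so $p$ and $p+v$ are regular points. Near them, the supports are minimal graphs over $v^\perp$ whose difference attains its minimum $\delta$. By the classical strong maximum principle, this difference is constant.

So $X$ is open and closed in $\operatorname{spt}T_s$, and hence contains the closure of a component of $\operatorname{reg}T_s$. Since $X$ misses $\Gamma_s$, this contradicts Lemma 5(a). ∎

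**Proof of the Theorem.** For small $s$, the minimizer $T_s$ is simple. By Lemma 5(a), it equals $[\![M_s]\!]$ for a smooth, precompact, oriented hypersurface $M_s$ with boundary $\Gamma_s$. It has no singular point in $W$.

Write $\mathbb R^{n+1}\setminus Y$ as a countable union of balls $B$. In each of them, $\mathcal S^\ell(M_s)\cap B=\bigcup_k\mathcal S^\ell(\partial E_s^k)$ by (F3). By Lemma 7, Proposition 4 applies to the family $s\mapsto E_s^k$ for every $B$ and $k$.

For $\ell\le2$, take $d=0$, which is allowed because $\kappa>1$. For $\ell\ge3$, take all rational $d>\ell-1-\kappa$. Outside a countable union of null sets of parameters $s$, we obtain
$$\mathcal S^0(M_s)=\mathcal S^1(M_s)=\mathcal S^2(M_s)=\emptyset,\qquad \dim_H\mathcal S^\ell(M_s)\le\ell-1-\kappa=\ell-2-\varepsilon_n\quad(\ell\ge3).$$
The case $\ell=n-7$ gives the assertions about $\operatorname{sing}M_s$.

Thus $T_s$ satisfies the conclusion of the Theorem for almost every small $s$. By the way $T_s$ was chosen, so does every minimizer for such a $\Gamma_s$. ∎
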